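\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cy}[1]{\left\langle#1\right\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{The character degree sets of normally monomial $p$-groups of maximal class for all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Call a finite group \emph{normally monomial} when each of its irreducible characters can be induced from a linear character of some normal subgroup. For every prime $p$, we show that the character degree sets of the normally monomial $p$-groups of maximal class are exactly the sets of powers of $p$ that contain $1$ and $p$ and have no member greater than $p^{\frac{p+1}{2}}$. The classification was previously known for $p\le 5$. We also give sharp bounds on the structure of these groups, and construct examples with prescribed multiplicities of the degrees.

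\section{Introduction}

Let $G$ be a finite $p$-group, let $\cd(G)$ be the set of degrees of its irreducible characters, and let $b(G)$ be the largest of them. By a theorem of Isaacs \cite{Isaacs2}, every finite set of powers of $p$ containing $1$ is $\cd(G)$ for some $G$ of class at most $2$. This fails for groups of maximal class, that is, of order $p^n\ge p^3$ and class $n-1$. Such a group always has the degree $p$, and A. Mann \cite{Mann} found further restrictions. For $p=2$ the only degree set is $\{1,2\}$, and for $p=3$ the only ones are $\{1,3\}$ and $\{1,3,3^2\}$.

One calls $G$ \emph{normally monomial} if each $\chi\in\Irr(G)$ has the form $\lambda^G$, with $\lambda$ a linear character of a normal subgroup. Kov\'acs and Leedham-Green \cite{KLG} constructed normally monomial $p$-groups of maximal class with arbitrarily large derived length, and the derived length of such groups is compared with $|\cd(G)|$ in \cite{KRT,Keller}. M. Slattery \cite{Slattery1} restricted their degree sets for $p=5$. In \cite{Slattery2} he constructed, for every $p\ge5$, a group of maximal class with degree set $\{1,p,p^{\frac{p+1}{2}}\}$. D. Yang and H. Lv \cite[Theorem A]{YL} completed the case $p=5$: the degree sets are the four subsets of $\{1,5,5^2,5^3\}$ that contain $1$ and $5$. Our main result solves the problem for every prime.

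\begin{theoremA}
Let $p$ be a prime and let $S$ be a finite set of powers of $p$. Then $S=\cd(G)$ for some normally monomial $p$-group $G$ of maximal class if and only if
\[
\{1,p\}\subseteq S\qquad\text{and}\qquad \max S\le p^{\frac{p+1}{2}}.
\]
In this case $G$ can be chosen of order $p^n$ for any given $n\ge p+|S|-1$.
\end{theoremA}

Thus there are exactly $2^{\frac{p-1}{2}}$ degree sets when $p$ is odd, and all of them occur in each order $p^n$ with $n\ge\frac{3p+1}{2}$.

Let $G_i=\gamma_i(G)$ for $i\ge2$, and let $G_1=C_G(G_2/G_4)$. For normally monomial $G$ of maximal class and order at least $p^{4p-10}$, Yang and Lv proved that $G_1$ has class at most $2$ and that $b(G)\le p^{\frac{p+1}{2}}$ \cite[Lemma 3.6 and Theorem B]{YL}. Their main step is the bound $|G_1'|\le p^{p-2}$ when $G_1$ has class $2$ \cite[Proposition 3.1]{YL}. (All our comparisons with \cite{YL} refer to its arXiv version.) We remove the extra hypotheses from both bounds, and replace $4p-10$ by the exact threshold for class $2$.

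\begin{theoremB}
Let $p$ be odd and let $G$ be a normally monomial $p$-group of maximal class and order $p^n\ge p^4$. Then the following hold.

{\rm(1)} $b(G)\le p^{\frac{p+1}{2}}$, and $G_{\frac{p+1}{2}}$ is abelian.

{\rm(2)} $G_p\le Z(G_1)$, and $|G_r'|\le p^{p-r-1}$ for $1\le r\le\frac{p-1}{2}$. In particular, $|G_1'|\le p^{p-2}$.

{\rm(3)} If $n\ge 2p-2$, then $G_1$ has class at most $2$.

\noindent The bounds for $b(G)$ and $|G_1'|$ are attained for every odd $p$. For every $p\ge5$, the conclusion of {\rm(3)} can fail when $n=2p-3$.
\end{theoremB}

The groups needed for Theorem A come from a construction that also controls the multiplicities of the degrees. By Lemma \ref{degrees} below, knowing these multiplicities is the same as knowing $|G|$ and the orders $|G_r'|$.

\begin{theoremC}
Let $p$ be an odd prime.

{\rm(1)} Let $0=a_0<a_1<\dots<a_m$ and $b_1>\dots>b_m\ge1$ be integers, where $m\ge1$. Assume that the numbers $2a_\nu+b_\nu$ $(1\le\nu\le m)$ are pairwise distinct and at most $p$. Then for every $n\ge p+b_1+1$ there is a normally monomial group $G$ of maximal class and order $p^n$ such that $|G_r'|=p^{b_\nu}$ for $a_{\nu-1}<r\le a_\nu$, and $G_r'=1$ for $r>a_m$.

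{\rm(2)} Let $p\ge19$. Then for every $n\ge p+5$ there is a normally monomial group $G$ of maximal class and order $p^n$ such that $|G_r'|=p^4$ for $1\le r\le\frac{p-3}{2}$, and $|G_r'|=p^2$ for $r=\frac{p-1}{2}$.
\end{theoremC}

The groups in (1) satisfy $|G_r'|\le p^{p-2r}$ for $1\le r\le\frac{p-1}{2}$, and equality is possible for each $r$. One might expect this to be the general bound, but (2) shows that it is not. The proof of (2) rests on Hasse's bound for elliptic curves over $\F_p$. We do not determine all possible multiplicities.

Finally, there is a consequence for groups that need not be normally monomial. Mann \cite[Theorem 2]{Mann} proved the next statement with the exponent $\frac{p+3}{2}$.

\begin{corollaryD}
Let $p\ge5$ and let $G$ be any $p$-group of maximal class with $b(G)>p^2$. Then $p^2<\chi(1)\le p^{\frac{p+1}{2}}$ for some $\chi\in\Irr(G)$. The exponent $\frac{p+1}{2}$ is best possible.
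\end{corollaryD}

\section{Notations}

All groups are finite, and our notation for characters is that of \cite{Isaacs}. Let $G$ have maximal class and order $p^n\ge p^4$. Put $G_0=G$, and let $G_i$ $(i\ge1)$ be as in the introduction, so that $G_i=1$ for $i\ge n$. We use the following facts from Blackburn's theory; see \cite[III.14]{Huppert} or \cite[Chapter 3]{LGM}.

We have $|G:G_i|=p^i$ for $0\le i\le n$, and every normal subgroup of index at least $p^2$ is one of the $G_i$. In particular $Z(G)=G_{n-1}$ is the unique minimal normal subgroup. Also
\[
G_1'=[G_1,G_2]\le G_4 .
\]
For $4\le m\le n$ the group $G/G_m$ has maximal class, and $(G/G_m)_i=G_i/G_m$ for $i\le m$. If $n\ge p+2$, then $G_1$ is regular and $(G_i)^p=G_{i+p-1}$ for all $i\ge1$. Normal subgroups $H,K$ of a regular $p$-group satisfy $[H,K^p]=[H,K]^p$ \cite[III.10]{Huppert}. Hence
\begin{equation}\label{regular}
[G_1,G_p]=(G_1')^p\qquad\text{if } n\ge p+2.
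\end{equation}

We write $\cM$ for the class of normally monomial $p$-groups of maximal class and order at least $p^4$. Since $\ker(\lambda^G)\le\ker\lambda$, quotients of normally monomial groups are normally monomial. So $G/G_m\in\cM$ whenever $G\in\cM$ and $m\ge4$.

\section{Proofs}

The first lemma is essentially known (compare \cite[Section 2]{KRT}). We include the short proof.

\begin{lemm}\label{degrees}
Let $G\in\cM$, $\chi\in\Irr(G)$ and $r\ge0$. Then $\chi(1)\le p^r$ if and only if $G_r'\le\ker\chi$. Consequently, the number of irreducible characters of $G$ of degree $p^{r+1}$ is
\[
\frac{|G:G_{r+1}'|-|G:G_r'|}{p^{2r+2}} .
\]
\end{lemm}

\begin{proof}
If $G_r'\le\ker\chi$, then $\chi(1)\le|G:G_r|\le p^r$ by It\^o's theorem \cite[Theorem 6.15]{Isaacs}. Conversely, suppose that $\chi(1)\le p^r$. We may assume that $\chi$ is nonlinear. Write $\chi=\lambda^G$ with $\lambda$ a linear character of $N\unlhd G$. Then $N'\le\ker\chi$ and $p\le|G:N|\le p^r$. If $r\ge2$, or if $N=G_1$, then $G_r\le N$ and we are done. Otherwise $r=1$ and $N$ is a maximal subgroup that does not centralize $G_2/G_4$. Then $N'\not\le G_4$, so $G_1'\le G_4\le N'$.

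It follows that the sum of $\chi(1)^2$ over all $\chi\in\Irr(G)$ with $\chi(1)\le p^r$ equals $|G:G_r'|$. This gives the formula.
\end{proof}

\begin{lemm}\label{centre}
Let $G\in\cM$, and let $t$ be the least integer such that $G_t$ is abelian. If $g\in G-G_t$, then every element of $Z(G)$ has the form $[a,g]$ with $a\in G_t$.
\end{lemm}

\begin{proof}
The map $a\mapsto[a,g]$ is an endomorphism of the abelian normal subgroup $G_t$. Let $K$ be its image, and suppose that $Z(G)\not\le K$. Choose $\lambda\in\Irr(G_t)$ that is trivial on $K$ but not on $Z(G)$, and let $\chi\in\Irr(G)$ lie over $\lambda$. Then $\chi$ is faithful. Since $G_{t-1}'\ne1=G_t'$, Lemma \ref{degrees} gives $\chi(1)=p^t$. So $\lambda^G=\chi$ is irreducible, and the inertia group of $\lambda$ is $G_t$. But $g$ fixes $\lambda$, because $K\le\ker\lambda$. This is a contradiction.
\end{proof}

When $G_1$ has class $2$, the proof of \cite[Proposition 3.1]{YL} shows that $G_1'$ is generated by the commutators with a single element. The next result is a form of this idea that works in any class.

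\begin{prop}\label{class}
Let $G\in\cM$, $r\ge1$ and $g\in G_r-G_{r+1}$. Then the set of $G_{r+1}$-conjugates of $g$ is the coset $gG_r'$. In particular,
\[
|G_r'|=|G_{r+1}:C_{G_{r+1}}(g)| .
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $G_{r+1}$-conjugates of $g$. Clearly $\Omega\subseteq gG_r'$, so we may assume that $G_r'\ne1$. Then $Z=Z(G)\le G_r'$ and $|G|\ge p^5$. Moreover, the integer $t$ of Lemma \ref{centre} is at least $r+1$. By that lemma, for each $z\in Z$ there is $a\in G_t\le G_{r+1}$ with $g^a=gz$. As $Z$ is central, $\Omega$ is a union of cosets of $Z$. By induction on $|G|$, the image of $\Omega$ in $G/Z$ is $gG_r'/Z$. Hence $\Omega=gG_r'$.
\end{proof}

The next lemma does not require normal monomiality. The argument is the one used in \cite{Mann}.

\begin{lemm}\label{small}
Let $G$ have maximal class and order $p^n\ge p^4$. If $|G_1'|\le p^{p-1}$, then $G_p\le Z(G_1)$ and $b(G)\le p^{\frac{p+1}{2}}$.
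\end{lemm}

\begin{proof}
If $n\le p+1$, then $G_p\le Z(G)$. If $n\ge p+2$, then $G_1'\le G_{n-p+1}$, so $(G_1')^p=1$, and \eqref{regular} gives $G_p\le Z(G_1)$. In both cases $|G_1:Z(G_1)|\le p^{p-1}$. Thus $b(G_1)\le p^{\frac{p-1}{2}}$, and $b(G)\le p\,b(G_1)\le p^{\frac{p+1}{2}}$.
\end{proof}

We now prove Theorem B, and then Theorem A. The existence statements use Section 4, which does not depend on the present section.

\begin{proof}[\bf Proof of Theorem B]
We first show that $|G_1'|\le p^{p-2}$. If this fails, we may pass to a quotient and assume that $|G_1'|=p^{p-1}$. Then $G_p\le Z(G_1)$ by Lemma \ref{small}. For $g\in G_1-G_2$, Proposition \ref{class} gives
\[
p^{p-1}=|G_2:C_{G_2}(g)|\le|G_2:G_p|=p^{p-2},
\]
which is absurd.

So Lemma \ref{small} applies to every $G\in\cM$, and gives $G_p\le Z(G_1)$ and $b(G)\le p^{\frac{p+1}{2}}$. By Lemma \ref{degrees}, the derived subgroup of $G_{\frac{p+1}{2}}$ lies in the kernel of every irreducible character, so it is trivial. This proves (1). If $1\le r\le\frac{p-1}{2}$ and $G_r\neq1$, then Proposition \ref{class} gives $|G_r'|\le|G_{r+1}:G_p|\le p^{p-r-1}$, which proves (2). If $n\ge2p-2$, then $G_1'\le G_{n-p+2}\le G_p\le Z(G_1)$, which proves (3).

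For sharpness, apply Theorem C(1) with $m=1$. The choice $(a_1,b_1)=(1,p-2)$ gives $|G_1'|=p^{p-2}$. The choice $(a_1,b_1)=(\frac{p-1}{2},1)$ gives $b(G)=p^{\frac{p+1}{2}}$, by Lemma \ref{degrees}. The case $n=2p-3$ is Example \ref{classthree}.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
A $2$-group of maximal class has a cyclic maximal subgroup, so it is normally monomial with degree set $\{1,2\}$. Such groups exist in every order $2^n\ge2^3$. Now let $p$ be odd.

A group of maximal class has a nonabelian quotient of order $p^3$, and a nonabelian group of order $p^3$ has degree set $\{1,p\}$. Together with Theorem B(1), this shows that the conditions on $S$ are necessary.

Conversely, let
\[
S=\{1,p,p^{a_1+1},\dots,p^{a_m+1}\},\qquad 1\le a_1<\dots<a_m\le\tfrac{p-1}{2},
\]
and let $n\ge p+|S|-1=p+m+1$. If $m=0$, then Proposition \ref{build} with $B=0$ and $w=0$ gives $G\in\cM$ of order $p^n$ with $G_1$ abelian, and so $\cd(G)=S$. If $m\ge1$, put $b_\nu=m+1-\nu$. The numbers $2a_\nu+b_\nu$ increase strictly with $\nu$, and the last of them is $2a_m+1\le p$. So Theorem C(1) gives $G\in\cM$ of order $p^n$ in which $G_r'\ne G_{r+1}'$ exactly for $r\in\{0,a_1,\dots,a_m\}$. By Lemma \ref{degrees}, $\cd(G)=S$.
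\end{proof}

We recall the well-known fact that a metabelian group $G$ is normally monomial. To see this, it is enough to consider a faithful $\chi\in\Irr(G)$. Let $A$ be maximal among the abelian subgroups containing $G'$, let $\lambda\in\Irr(A)$ lie under $\chi$, and let $T$ be its inertia group. Then $[A,T]$ is normal in $G$ and lies in $\ker\lambda$, so it is trivial. Hence $T=A$ and $\chi=\lambda^G$.

\begin{proof}[\bf Proof of Corollary D]
By Lemma \ref{small} we may assume that $|G_1'|>p^{p-1}$. Let $H$ be the quotient of $G$ with $|H_1'|=p^{p-1}$. Then $b(H)\le p^{\frac{p+1}{2}}$, and it suffices to show that $b(H)>p^2$.

Suppose not. Passman's classification \cite{Passman} implies that, for odd $p$, a group $H$ of maximal class with $b(H)\le p^2$ satisfies $|H|\le p^6$, or $H''=1$, or $[H_1,H_4]=1$; see the proof of \cite[Theorem 2]{Mann}. The first case is impossible, as $|H|\ge p^{p+3}$. In the second case $H\in\cM$, contrary to Theorem B(2). In the third case $|H_1:Z(H_1)|\le p^3$. A $p$-group whose centre has index $p^k$ has derived subgroup of order at most $p^{k(k-1)/2}$ \cite{Wiegold}. So $|H_1'|\le p^3<p^{p-1}$, again a contradiction.

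The exponent is best possible because $\{1,p,p^2,p^{\frac{p+1}{2}}\}$ is a degree set, by Theorem A.
\end{proof}

\section{Examples of normally monomial $p$-groups of maximal class}

In this section $p$ is odd and $h=\frac{p-1}{2}$. We first reduce the construction of groups in $\cM$ to a problem about alternating forms.

Let $V$ be an $\F_p$-space of dimension $p-1$, and let $\sigma$ be a unipotent linear map on $V$ with a single Jordan block. The pair $(V,\sigma)$ is unique up to isomorphism. The subspace $V_i=(\sigma-1)^iV$ has codimension $i$ for $0\le i\le p-1$. A basis $e_0,\dots,e_{p-2}$ is \emph{adapted} if $e_i\in V_i-V_{i+1}$ for all $i$.

By a \emph{form} we mean an alternating bilinear form on $V$. A form $B$ has \emph{weight at most $d$} if $B(V_i,V_j)=0$ whenever $i+j>d$. It has \emph{type $r$}, where $1\le r\le h$, if
\[
\{v\in V\mid B(v,V_r)=0\}=V_r .
\]
In that case $r$ is the least integer with $B(V_r,V_r)=0$.

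\begin{lemm}\label{triangular}
Let $(e_i)$ be an adapted basis, and let $B$ be a form with $B(V_r,V_r)=0$. Suppose that there are indices $j_0>j_1>\dots>j_{r-1}\ge r$ such that, for each $i<r$, we have $B(e_i,e_{j_i})\ne0$ and $B(e_i,e_j)=0$ for all $j>j_i$. Then $B$ has type $r$.
\end{lemm}

\begin{proof}
Let $v=\sum c_le_l\notin V_r$, and let $i<r$ be least with $c_i\ne0$. Then $B(v,e_{j_i})=c_iB(e_i,e_{j_i})\ne0$.
\end{proof}

Define an operator $\Delta$ on forms by $(\Delta B)(u,v)=B(\sigma u,\sigma v)-B(u,v)$, and put
\[
\cA_k(B)=\Delta^kB+\mathrm{span}_{\F_p}\{\Delta^jB\mid j>k\}.
\]
The groups in the next proposition are obtained by twisting the addition in a quotient of $\mathbb{Z}[\zeta]$. This way of building groups of maximal class is due to Leedham-Green and McKay (see \cite[Chapter 8]{LGM}). What we add is a condition that makes the group normally monomial.

\begin{prop}\label{build}
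Let $0\le w\le p-1$, and let $B$ be a form with $\Delta^wB=0$. Assume that, for each $k$ with $0\le k<w$, all forms in $\cA_k(B)$ have one and the same type $r_k$. Then for every $n\ge p+w+1$ there is $G\in\cM$ of order $p^n$ such that
\[
\log_p|G_r'|=|\{k\mid r_k\ge r\}|\qquad\text{for all } r\ge1 .
\]
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive complex $p$-th root of unity, let $\cO=\mathbb{Z}[\zeta]$, and let $\pi=\zeta-1$. Recall that $|\cO/\pi\cO|=p$ and $p\cO=\pi^{p-1}\cO$. Put $M=\cO/\pi^{n-1}\cO$ and $M_i=\pi^{i-1}M$ for $i\ge1$. We identify $M/M_p$ with $V$ so that $\zeta$ acts as $\sigma$. Then $M_{i+1}$ maps onto $V_i$, and forms on $V$ can be evaluated on $M$. Since $pM_{n-w}=0$, we may define
\[
\beta(a,b)=\sum_{j=0}^{w-1}(\Delta^jB)(a,b)\,\pi^{n-2-j}\in M_{n-w}\le M_{p+1}\qquad(a,b\in M).
\]
The map $\beta$ is biadditive and alternating, and it vanishes when one argument lies in $M_p$. As $\Delta^wB=0$ and $\pi^{n-1}M=0$, we have $\beta(\zeta a,\zeta b)-\beta(a,b)=\pi\beta(a,b)$. That is, $\beta(\zeta a,\zeta b)=\zeta\beta(a,b)$.

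It follows that
\[
a*b=a+b+\tfrac12\beta(a,b)
\]
makes $M$ into a group $P$ in which $a^{-1}=-a$ and $[a,b]=\beta(a,b)$, and that $a\mapsto\zeta a$ is an automorphism $s$ of $P$ of order $p$. The subgroup $M_p$ is central in $P$, and on it $*$ agrees with $+$. Let $G=P\rtimes\cy{s}$, a group of order $p^n$.

Each $M_i$ either contains all values of $\beta$ or lies in $M_p$, so it is a normal subgroup of $G$. For $a\in M_i$ we have
\[
[a,s]=\pi a-\tfrac12\beta(a,\pi a).
\]
The last term is zero if $i\ge p-1$, and lies in $M_{p+1}\le M_{i+2}$ otherwise. So commutation with $s$ maps $M_i-M_{i+1}$ into $M_{i+1}-M_{i+2}$ for $1\le i\le n-2$. Hence $G$ has maximal class and $G_i=M_i$ for $i\ge2$. Since $[P,M_2]\le M_{p+1}\le M_4$, we also have $G_1=P$.

If a form vanishes on $V_i\times V_i$, then so does its image under $\Delta$. Hence $r_0\ge r_1\ge\cdots$. Moreover, for $0\le k<w$ and $r\ge1$,
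\begin{equation}\label{derived}
G_r'\le M_{n-k}\iff(\Delta^kB)(V_{r-1},V_{r-1})=0\iff r_k<r .
\end{equation}
Together with $G_1'\le M_{n-w}$, this gives the stated value of $|G_r'|$.

It remains to show that $G$ is normally monomial. Let $\chi\in\Irr(G)$. If $M_{n-w}\le\ker\chi$, then $P'\le\ker\chi$, so $\chi$ is linear or is induced from a linear character of $P$. Otherwise $\ker\chi=M_{n-k}$ for some $k$ with $0\le k<w$. Put $r=r_k$, and let $\lambda\in\Irr(M_{r+1})$ lie under $\chi$. By \eqref{derived}, $\lambda$ is linear. It is trivial on $M_{n-k}$ but not on $M_{n-k-1}$. So there are a primitive $p$-th root of unity $\varepsilon$ and elements $c_j\in\F_p$, with $c_k=1$, such that
\[
\lambda(\pi^{n-2-j})=\varepsilon^{c_j}\qquad(k\le j<w).
\]
We claim that the inertia group of $\lambda$ is $M_{r+1}$.

If $g\in P$ and $a\in M_{r+1}$, then $\lambda([a,g])=\varepsilon^{F(a,g)}$, where $F=\sum_{j=k}^{w-1}c_j\Delta^jB\in\cA_k(B)$. Since $F$ has type $r$, the element $g$ fixes $\lambda$ only if $g\in M_{r+1}$.

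If $g\in Ps^l$ with $p\nmid l$, take $a=\pi^{n-3-k}\in M_{n-2-k}$. As $n-2-k\ge p$, the element $a$ lies in $M_{r+1}$ and is central in $P$. So $[a,g]=(\zeta^l-1)a\equiv l\pi^{n-2-k}$ modulo $M_{n-k}$. Thus $\lambda([a,g])=\varepsilon^l\ne1$, and $g$ does not fix $\lambda$.

This proves the claim, and hence $\chi=\lambda^G$.
\end{proof}

To find suitable forms, we pass from $\sigma$ to its logarithm. Put
\[
x=\sum_{i=1}^{p-2}\frac{(-1)^{i-1}}{i}(\sigma-1)^i,\qquad (DB)(u,v)=B(xu,v)+B(u,xv).
\]
Since $(\sigma-1)^{p-1}=0$, we have $\sigma=\sum_{i=0}^{p-2}x^i/i!$ and $x^iV=V_i$. If $B$ has weight at most $d$, then $DB$ has weight at most $d-1$. If $B$ has weight at most $p-2$, then $B(\sigma u,\sigma v)=\sum_{i+j\le p-2}B(x^iu,x^jv)/(i!\,j!)$, and therefore
\begin{equation}\label{exp}
\Delta B=\sum_{k=1}^{p-2}\frac{1}{k!}D^kB .
\end{equation}

Fix $e_0\in V-V_1$ and take the adapted basis $e_i=x^ie_0$. For integers $r,c\ge1$ with $2r+c\le p$, define a form $E_{r,c}$ by setting, for $i<j$,
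\[
E_{r,c}(e_i,e_j)=
\begin{cases}
(-1)^i\dbinom{j-r}{r-1-i}&\text{if } i<r \text{ and } i+j=2r+c-2,\\[3mm]
0&\text{otherwise.}
\end{cases}
\]
Put $E_{r,0}=0$. These binomial coefficients are familiar from the structure constants of Lie algebras of maximal class; see \cite[Lemma 3.7]{KRT} and \cite[Section 3]{Keller}.

\begin{lemm}\label{forms}
Let $r,c\ge1$ and $2r+c\le p$. Then $E_{r,c}$ has weight at most $2r+c-2$, and the following hold.

{\rm(1)} If $0\le i<r$ and $j=2r+c-2-i$, then $r\le j\le p-2$ and $E_{r,c}(e_i,e_j)\ne0$.

{\rm(2)} $DE_{r,c}=E_{r,c-1}$.
\end{lemm}

\begin{proof}
The statement on the weight is clear. In (1) we have $j\le p-2$ and $j-r=(r-1-i)+(c-1)$. So $0\le r-1-i\le j-r<p$, and the binomial coefficient is prime to $p$.

For (2), it is enough to compare the two sides at $(e_i,e_j)$ with $i<j$ and $i+j=2r+c-3$. There the left side is $E_{r,c}(e_{i+1},e_j)+E_{r,c}(e_i,e_{j+1})$. If $i\ge r$, both sides vanish. If $i=r-1$, then $c\ge2$ and both sides equal $(-1)^i$. If $i\le r-2$, then $j\ge r>i+1$ and the left side is
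\[
(-1)^i\left[\binom{j+1-r}{r-1-i}-\binom{j-r}{r-2-i}\right]=(-1)^i\binom{j-r}{r-1-i}.
\]
This is $E_{r,c-1}(e_i,e_j)$ if $c\ge2$. If $c=1$, it is zero, because $j-r=r-2-i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem C(1)]
Put $w=b_1\le p-2$, $d_\nu=2a_\nu+b_\nu$, and
\[
B=\sum_{\nu=1}^mE_{a_\nu,b_\nu}.
\]
This form has weight at most $p-2$. By \eqref{exp} and Lemma \ref{forms}(2), $\Delta^wB=0$.

Fix $k$ with $0\le k<w$. Let $\mu$ be the largest index with $b_\mu>k$, and put $r=a_\mu$. Again by \eqref{exp} and Lemma \ref{forms}(2), each $F\in\cA_k(B)$ is the sum of
\[
\sum_{\nu=1}^{\mu}E_{a_\nu,b_\nu-k}
\]
and a linear combination of forms $E_{a_\nu,c}$ with $\nu\le\mu$ and $c<b_\nu-k$. In particular $F(V_r,V_r)=0$. For $0\le i<r$ put
\[
j_i=\max\{d_\nu\mid \nu\le\mu,\ a_\nu>i\}-k-2-i .
\]
The maximum does not increase with $i$, so $j_0>\dots>j_{r-1}$. Also $j_0\le p-2$ and $j_{r-1}=r+b_\mu-k-1\ge r$.

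Let $i<r\le j$. Only the indices $\nu$ with $a_\nu>i$ can contribute to $F(e_i,e_j)$. If $j>j_i$, there is no contribution. If $j=j_i$, the only contribution comes from $E_{a_\nu,b_\nu-k}$, where $\nu$ attains the maximum in the definition of $j_i$. This index $\nu$ is unique because the $d_\nu$ are distinct, and its contribution is nonzero by Lemma \ref{forms}(1). By Lemma \ref{triangular}, $F$ has type $a_\mu$.

So Proposition \ref{build} applies with $r_k=\max\{a_\nu\mid b_\nu>k\}$. If $a_{\nu-1}<r\le a_\nu$, then $r_k\ge r$ exactly when $k<b_\nu$. If $r>a_m$, then $r_k\ge r$ for no $k$. This gives the required orders $|G_r'|$.
\end{proof}

For the second part we use a different model of $V$. We write $[X^j]R$ for the coefficient of $X^j$ in $R\in\F_p[X]$, and $R'$ for the derivative. Note that
\begin{equation}\label{sum}
\sum_{t\in\F_p}R(t)=-[X^{p-1}]R\qquad\text{if }\deg R\le2p-3 .
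\end{equation}

\begin{proof}[\bf Proof of Theorem C(2)]
Let $V$ be the space of polynomials of degree at most $p-2$, with $(\sigma f)(X)=f(X+1)$. The monomials $f_i=X^{p-2-i}$ form an adapted basis, and $V_h$ consists of the polynomials of degree at most $h-1$. For $Q\in\F_p[X]$ define
\[
B_Q(f,g)=\sum_{t\in\F_p}Q(t)\,(f'g-fg')(t).
\]
Then $\Delta B_Q=B_{Q(X-1)-Q(X)}$. For $i\ne j$ we have $f_i'f_j-f_if_j'=(j-i)X^{2p-5-i-j}$. So if $Q\neq0$ has degree $q\le3$, then \eqref{sum} shows that $B_Q$ has weight at most $p-4+q$, and that
\begin{equation}\label{top}
B_Q(f_i,f_j)\ne0\qquad\text{if } i+j=p-4+q \text{ and } i\ne j .
\end{equation}

Choose $c\in\{1,2\}$ and $r\geq1$ with $2r+c-2=h$. The form $E_{r,c}$ vanishes on $V_1\times V_h$ and on $V\times V_{h+1}$, but not on $V\times V_h$. Hence, for any given $\delta\in\F_p$, some multiple $C$ of it satisfies $C(f_0,f_h)=\delta$. By \eqref{exp} and Lemma \ref{forms}, $\Delta C$ has weight at most $h-1$ and $\Delta^2C=0$. Put
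\[
B=B_{X^3}+C .
\]
Then $\Delta^4B=0$. We show that, for a suitable $\delta$, Proposition \ref{build} applies with
\[
(r_0,r_1,r_2,r_3)=(h,h,h-1,h-1),
\]
which gives the result.

Let $F\in\cA_k(B)$ with $1\le k\le3$, and put $d=p-1-k$. Then $F$ is the sum of a form $B_Q$ with $\deg Q=3-k$ and a form of weight at most $h-1<d$. By \eqref{top} and Lemma \ref{triangular}, with $j_i=d-i$, the form $F$ has type $\lceil d/2\rceil$. This is the required value.

Now let $F\in\cA_0(B)$. Then $F$ is the sum of $B_Q+C$ and a multiple of $\Delta C$, where $Q$ is a monic cubic. Since $F$ is alternating of weight at most $2h$, we have $F(V_h,V_h)=0$. As $\dim V_h=\dim V/V_h$, the form $F$ has type $h$ provided that no nonzero $g\in V_h$ satisfies $F(V,g)=0$.

Put $Lg=2Qg'+Q'g$. Let $f\in V$ and $g\in V_h$, and put $\gamma=[X^{h-1}]g$. From \eqref{sum} and $[X^{p-1}](Qfg)'=0$ we get
\[
F(f,g)=[X^{p-1}]\bigl(f\cdot(Lg+\delta\gamma X)\bigr).
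\]
Since $\deg Lg\le h+1\le p-1$, we have $F(V,g)=0$ if and only if $Lg+\delta\gamma X$ is constant.

If $g\ne0$ has degree $j\le h-2$, then $Lg$ has degree $j+2$, because $p\nmid2j+3$. So the space
\[
U=\{g\in V_h\mid\deg Lg\le1\}
\]
has dimension at most $1$. Write $Q^h=X^pg_0+R$ with $\deg R\le p-1$, and put $\eta=[X^{p-1}]Q^h$. Then $g_0$ is monic of degree $3h-p=h-1$. Since $L(Q^h)=(2h+1)Q^hQ'=0$, we have $X^pLg_0=-LR$. Now $\deg LR\le p+1$ and $[X^{p+1}]LR=(2p+1)\eta=\eta$. Hence
\[
Lg_0=-\eta X+\text{constant},
\]
and $g_0$ spans $U$. Thus $F$ has type $h$ whenever $\delta\ne\eta$.

By \eqref{sum} and Euler's criterion, $\eta$ is the residue modulo $p$ of the integer
\[
-\sum_{t\in\F_p}\left(\frac{Q(t)}{p}\right),
\]
where the summands are Legendre symbols. If $Q$ has a repeated root, this integer has absolute value at most $1$. Otherwise it equals $p+1-N$, where $N$ is the number of $\F_p$-points of the elliptic curve $Y^2=Q(X)$. By Hasse's theorem \cite[Theorem V.1.1]{Silverman}, $|p+1-N|\le2\sqrt p$. For $p\ge19$ we have $h>2\sqrt p$, and every integer congruent to $h$ modulo $p$ has absolute value at least $h$. So the choice $\delta=h$ gives $\delta\ne\eta$ for all monic cubics $Q$ at once.
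\end{proof}

We end with the example showing that the bound $2p-2$ in Theorem B(3) is exact. It is one of the metabelian groups of maximal class, which were classified by Miech \cite{Miech}. We construct it directly.

\begin{example}\label{classthree}
Let $p\ge5$, and let $\cO$, $\zeta$ and $\pi$ be as in the proof of Proposition \ref{build}. Put $A=\cO/\pi^{2p-5}\cO$ and $\tau=1+\pi^{p-3}$. The sum $1+\tau+\dots+\tau^{p-1}$ is congruent to $(\tau-1)^{p-1}$ modulo $p$, so it equals $\pi c$ for some $c\in\pi^{p-2}\cO$. In $A$ we have $(\tau-1)c=0$, and hence also $\tau^p=1$. So there is an extension $P=\cy{t}A$ of $A$ of degree $p$, with $t^p=c$ and $a^t=\tau a$ for $a\in A$.

Let $u\in A$ be the image of $1\in\cO$. Then $(tu)^p=c+\pi c=\zeta c$. Therefore $t\mapsto tu$ and $a\mapsto\zeta a$ define an automorphism $s$ of $P$. It has order $p$, because $1+\zeta+\dots+\zeta^{p-1}=0$.

The group $G=P\rtimes\cy{s}$ has order $p^{2p-3}$. Since $[t,s]=u$ and $[a,s]=\pi a$, it has maximal class, with $G_i=\pi^{i-2}A$ for $i\ge2$. It is metabelian, so $G\in\cM$. As $[A,t]=\pi^{p-3}A\le G_4$, we have $G_1=P$. Finally $[A,t,t]=\pi^{2p-6}A\ne0$, so $G_1$ has class greater than $2$.
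\end{example}

\end{document}
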